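\documentclass[a4paper, 11pt]{article}

\usepackage[includefoot, margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}[section]

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An elementary proof of the sharp symmetrized Talagrand inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Fathi's symmetrized transport-entropy inequality for the Gaussian measure, including its equality cases. The two measures are coupled as images of one Gaussian vector under two Knothe maps, built with the coordinates in opposite orders. The inequality then follows from Fubini's theorem and the bound $r \geq 1 + \log r$.
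\end{abstract}

\section{Introduction and main result}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. Talagrand \cite{Ta96} showed that every probability measure $\nu$ satisfies
$$W_2(\nu, \gamma)^2 \leq 2\Ent_{\gamma}(\nu).$$
Here $W_2(\mu,\nu)^2$ is the infimum of $\E|X-Y|^2$ over all pairs of random vectors with laws $\mu$ and $\nu$, and $\Ent_\gamma(\nu) = \int \log \frac{d\nu}{d\gamma}\, d\nu$, with value $+\infty$ if $\nu$ has no density.

This note is devoted to a new proof of the following strengthening, due to Fathi \cite{Fa18}.

\begin{thm} \label{main_thm}
If $\mu$ and $\nu$ are probability measures on $\R^d$ and $\mu$ is centered, then
\begin{equation} \label{eq_main}
W_2(\mu, \nu)^2 \leq 2\Ent_{\gamma}(\mu) + 2\Ent_{\gamma}(\nu).
\end{equation}
The two sides are finite and equal if and only if $\mu = N(0,A)$ and $\nu = N(m, A^{-1})$ for some symmetric positive definite matrix $A$ and some $m \in \R^d$.
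\end{thm}

Fathi showed that \eqref{eq_main} is equivalent, by duality, to the functional Santal\'o inequality of Ball \cite{Bal}, Artstein-Avidan, Klartag and Milman \cite{AKM} and Lehec \cite{Leh09}, and both proofs in \cite{Fa18} rely on that inequality. The functional Santal\'o inequality can in turn be proved by induction on the dimension \cite{Leh09} or, for even functions, by heat flow \cite{NT, CGNT}. On the real line, Tsuji \cite{Ts20} gave a direct transport proof of \eqref{eq_main}.

The shortest earlier proofs known to us are stochastic. Courtade, Fathi and Mikulincer \cite{CFM} obtained Theorem \ref{main_thm} by representing $\mu$ with a Brownian motion and $\nu$ with its time reversal. Lehec \cite{Leh25} simplified their argument to prove the dual inequality, without discussing equality cases. Both proofs rest on variational formulas on Wiener space that come from Girsanov's theorem.

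The proof given here takes place in $\R^d$. It uses no stochastic calculus, duality, optimal maps or approximation, and it quotes no other functional inequality. We take a standard Gaussian vector $G$ and build $X \sim \mu$ and $Y \sim \nu$ from it by monotone rearrangement, one coordinate at a time, in such a way that
$$X_i \text{ depends on } G_1, \dots, G_i, \qquad Y_i \text{ depends on } G_i, \dots, G_d.$$
Since $X_i$ and $Y_i$ share only the variable $G_i$, estimating their covariance is a one-dimensional problem. Solving it shows that $\E|X-Y|^2$ is at most the right-hand side of \eqref{eq_main}.

\begin{rmq}
The idea of reading the same randomness in two opposite directions comes from \cite{CFM, Leh25}; we apply it to the order of the coordinates instead of time. The triangular maps are those of Knothe \cite{Kn57} and Rosenblatt \cite{Ro52}, and the covariance computation is a form of Hoeffding's identity \cite{Ho40}. Monotone transport from the Gaussian, combined with $r \geq 1+\log r$, is the method of \cite{Ta96}, and two transports from Gaussian vectors appear in Rioul's proof of the entropy power inequality \cite{Ri17}. The coupling by opposite Knothe maps, and the resulting proof, appear to be new.
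\end{rmq}

Section 2 contains the proof of the inequality, then that of the equality cases, and ends with a remark on the choice of the coupling.

\section{Proofs}

We write $\varphi$ and $\Phi$ for the density and the distribution function of $N(0,1)$, $\varphi_d$ for the density of $\gamma$, and $G$ for a random vector with law $\gamma$. For $z \in \R^d$, we set $z_{<i} = (z_1, \dots, z_{i-1})$ and $z_{>i} = (z_{i+1}, \dots, z_d)$.

\subsection{Proof of the inequality}

We need two classical facts, which we prove for completeness. The first is the construction of the Knothe map $T$. The function $a_i$ below stands in for the derivative $\partial_i T_i$, so that no smoothness is required.

\begin{lem} \label{lem_knothe}
Let $\mu$ be a probability measure on $\R^d$ with density $f$. There are Borel functions $T_i : \R^d \to \R$ and $a_i : \R^d \to [0,\infty)$, $1 \leq i \leq d$, depending only on $z_1, \dots, z_i$, such that
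\begin{enumerate}
\item[(i)] $T(G) = (T_1(G), \dots, T_d(G))$ has law $\mu$;
\item[(ii)] $\prod_i a_i(z) = \varphi_d(z)/f(T(z)) > 0$ for almost every $z$;
\item[(iii)] $T_i(z_{<i}, t) - T_i(z_{<i}, s) \geq \int_s^t a_i(z_{<i}, r)\,dr$ for all $z_{<i}$ and all $s < t$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $d = 1$. Let $F$ be the distribution function of $\mu$, and set $T(s) = \min\{x : F(x) \geq \Phi(s)\}$. Since $T(s) \leq x$ exactly when $\Phi(s) \leq F(x)$, the variable $T(G)$ has law $\mu$. In particular $f(T) > 0$ almost everywhere. We set $a = \varphi/f(T)$ where $f(T)>0$, and $a = 0$ elsewhere. As $F$ is continuous, $F(T) = \Phi$, so $T$ is strictly increasing, and
$$\int_s^t a(r)\,dr = \E\left[\frac{\one_{\{T(s) < T(G) < T(t)\}}}{f(T(G))}\right] = \int_{T(s)}^{T(t)} \one_{\{f > 0\}}\,dx \leq T(t) - T(s).$$

In general, write $f(x) = \prod_i f_i(x_i \,|\, x_{<i})$ as a product of jointly Borel conditional densities. For $i = 1, \dots, d$ in turn, let $T_i(z_{<i}, \cdot)$ and $a_i(z_{<i}, \cdot)$ be the two functions just constructed, for the density $f_i(\,\cdot \,|\, T_1(z), \dots, T_{i-1}(z))$. Each $T_i(G)$ then has the required conditional law given $G_{<i}$, which gives (i). Properties (ii) and (iii) follow at once from the case $d=1$.
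\end{proof}

The second fact concerns Hoeffding's kernel for the Gaussian measure (see \cite{Sau} for general measures). Given independent $N(0,1)$ variables $\xi$ and $\xi'$, let
$$k(s,t) = \mathbb{P}\big(\xi < s < \xi' \text{ and } \xi < t < \xi'\big).$$

\begin{lem} \label{lem_kernel}
The function $k$ is an everywhere positive probability density on $\R^2$, and both its marginals are $N(0,1)$.
\end{lem}

\begin{proof}
It is clearly positive and symmetric. Since $\E[\xi\one_{\{\xi > s\}}] = -\E[\xi\one_{\{\xi < s\}}] = \varphi(s)$,
$$\int k(s,t)\,dt = \E\big[(\xi' - \xi)\one_{\{\xi < s < \xi'\}}\big] = \Phi(s)\varphi(s) + (1 - \Phi(s))\varphi(s) = \varphi(s). \qedhere$$
\end{proof}

We now prove \eqref{eq_main}. We may assume that both entropies are finite. Then $\mu$ and $\nu$ have densities. They also have finite second moments, as one sees by integrating $uv \leq u\log u + e^v$ against $\gamma$, with $u$ the relative density and $v = |x|^2/4$.

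Let $T_i, a_i$ be given by Lemma \ref{lem_knothe} for $\mu$. Let $S_i, b_i$ be given by the same lemma for $\nu$, but \emph{with the coordinates taken in the order $d, \dots, 1$}, so that $S_i$ and $b_i$ depend only on $z_i, \dots, z_d$. Our coupling is
$$X = T(G), \qquad Y = S(G).$$
Let also $(Z_1, W_1), \dots, (Z_d, W_d)$ be independent pairs with density $k$. By Lemma \ref{lem_kernel}, each of the vectors $Z$ and $W$ has law $\gamma$.

Fix $i$. Take $G_i' \sim N(0,1)$ independent of $G$, and set $X_i' = T_i(G_{<i}, G_i')$ and $Y_i' = S_i(G_i', G_{>i})$. The variables $X_i$ and $Y_i'$ are independent, because they involve disjoint sets of Gaussian variables, and so are $X_i'$ and $Y_i$. As $\mu$ is centered, $\E[X_iY_i'] = \E[X_i'Y_i] = 0$. Using the symmetry between $G_i$ and $G_i'$, then (iii), then Fubini's theorem for nonnegative functions, we get
\begin{align}
\E[X_iY_i] &= \E\big[(X_i' - X_i)(Y_i' - Y_i)\one_{\{G_i < G_i'\}}\big] \notag \\
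&\geq \E\left[\one_{\{G_i < G_i'\}} \int_{G_i}^{G_i'} a_i(G_{<i}, s)\,ds \int_{G_i}^{G_i'} b_i(t, G_{>i})\,dt\right] \label{eq_cov} \\
&= \iint \E[a_i(G_{<i}, s)]\; \E[b_i(t, G_{>i})]\; k(s,t)\,ds\,dt \;=\; \E[a_i(Z)\,b_i(W)]. \notag
\end{align}
The last equality holds because $Z_{<i}$, $(Z_i, W_i)$ and $W_{>i}$ are independent. Summing over $i$ and applying $r \geq 1 + \log r$ gives
\begin{equation} \label{eq_log}
\E[X \cdot Y] \geq \E\sum_i a_i(Z)\,b_i(W) \geq d + \E\log\prod_i a_i(Z) + \E\log\prod_i b_i(W).
\end{equation}
By (ii), almost surely,
$$\log\prod_i a_i(Z) = \frac{|T(Z)|^2 - |Z|^2}{2} - \log\frac{d\mu}{d\gamma}(T(Z)).$$
Since $T(Z)$ has law $\mu$, this variable is integrable, with mean $\frac12\E|X|^2 - \frac d2 - \Ent_\gamma(\mu)$. The same computation applies to $\nu$, so \eqref{eq_log} reads
$$\E[X\cdot Y] \geq \tfrac12\E|X|^2 + \tfrac12\E|Y|^2 - \Ent_\gamma(\mu) - \Ent_\gamma(\nu).$$
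Hence $W_2(\mu,\nu)^2 \leq \E|X-Y|^2 \leq 2\Ent_\gamma(\mu) + 2\Ent_\gamma(\nu)$, which is \eqref{eq_main}. \qed

\subsection{Proof of the equality cases}

Assume that the two sides of \eqref{eq_main} are finite and equal. Then equality holds throughout \eqref{eq_log}, and in \eqref{eq_cov} for every $i$.

From \eqref{eq_log} we get $a_i(Z)b_i(W) = 1$ almost surely. Since $(Z,W)$ has a positive density on $\R^{2d}$, this means that $a_i(z)b_i(w) = 1$ for almost every $(z,w)$. So there is a constant $c_i > 0$ such that $a_i = c_i$ and $b_i = 1/c_i$ almost everywhere. On the event $\{G_i < G_i'\}$, the two integrals in \eqref{eq_cov} are then positive lower bounds for $X_i'-X_i$ and $Y_i'-Y_i$, and equality forces both to be attained. By symmetry, we have almost surely
$$X_i' - X_i = c_i(G_i' - G_i), \qquad Y_i' - Y_i = (G_i' - G_i)/c_i.$$
For $i = 1$, the first identity says that $T_1(G_1) - c_1G_1$ equals an independent copy of itself, and so is constant. Thus $X_1$ is Gaussian, with variance $c_1^2$. In the same way, the second identity with $i = d$ shows that $Y_d$ is Gaussian.

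Our assumptions do not depend on the choice of an orthonormal basis of $\R^d$, so this argument applies in every such basis. All one-dimensional projections of $\mu$ and $\nu$ are therefore Gaussian. Hence $\mu = N(0,A)$ and $\nu = N(m,B)$, with $A$ and $B$ positive definite because the measures have densities.

In any orthonormal basis, we have just seen that $A_{11} = c_1^2$. Under $\nu$, the conditional law of $y_1$ given $y_{>1}$ is Gaussian with variance $\sigma^2 = 1/(B^{-1})_{11}$, so the construction in Lemma \ref{lem_knothe} gives $b_1 = \sigma$ almost everywhere. Since $b_1 = 1/c_1$, we find $(B^{-1})_{11} = A_{11}$. The basis being arbitrary, $B^{-1} = A$.

Conversely, let $\mu = N(0,A)$ and $\nu = N(m,A^{-1})$. For any coupling $(X,Y)$ of these measures,
\begin{equation} \label{eq_young}
2\,\E[X\cdot Y] = 2\,\E[X\cdot(Y-m)] \leq \E[X\cdot A^{-1}X] + \E[(Y-m)\cdot A(Y-m)] = 2d.
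\end{equation}
Hence $W_2(\mu,\nu)^2 \geq |m|^2 + \tr A + \tr A^{-1} - 2d$. This lower bound is exactly the right-hand side of \eqref{eq_main}, because $2\Ent_\gamma(N(m,C)) = |m|^2 + \tr C - d - \log\det C$. The proof of Theorem \ref{main_thm} is complete. \qed

\subsection{A remark on the choice of the coupling}

The reversal of the order is essential. Equality in \eqref{eq_young} requires $Y - m = A^{-1}X$, whereas two Knothe maps built in the same order make $Y-m$ a triangular linear image of $X$. Such a coupling therefore costs more than the right-hand side of \eqref{eq_main} whenever $A$ is not diagonal.

For smooth maps, the role of the reversal can be read off a matrix inequality. Suppose that $T$ and $S$ are $C^1$ diffeomorphisms with bounded derivatives, sending $\gamma$ to $\mu$ and $\nu$, with $\mu$ centered. The Gaussian covariance identity (see \cite{BGH}) gives
$$\E[T(G)\cdot S(G)] = \int_0^1 \E \tr\Big(DT(G)\, DS\big(tG + \sqrt{1-t^2}\,\tilde G\big)^{\top}\Big)\,dt,$$
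where $\tilde G$ is an independent copy of $G$. The analogue of \eqref{eq_log} is the bound $\tr P \geq d + \log\det P$, valid when the eigenvalues of $P$ are positive. The product inside the trace has this property when $DT$ is lower triangular and $DS$ is upper triangular, with positive diagonals. It also has it when both matrices are symmetric positive definite. So, under this regularity assumption, the two Brenier maps from $\gamma$ could be used instead. The advantage of Knothe maps is that they need no existence or regularity theory.

\end{document}
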